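\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\PD}{\partial}
\newcommand{\Ob}{\overline{\Omega}}

\title[The linearized polyharmonic Calder\'on problem]{An elementary solution of the linearized Calder\'on problem for polyharmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of Sahoo and Salo that the linearized boundary data of $(-\Delta)^m$ determine a perturbation of order $\le 2m-2$. It uses only Calder\'on's exponentials and a lemma on polynomials in two variables. The same lemma settles the case of order $2m-1$ for every $m$. There the gauge consists of $m$ scalar functions rather than one, which corrects their second theorem.
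\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $m\ge1$. We study the operator
\begin{equation}\label{operator}
\Lc=(-\Delta)^m+Q,\qquad Q=\sum_{|\alpha|\le 2m-1}a_\alpha(x)\PD^\alpha,\qquad a_\alpha\in C^\infty(\Ob).
\end{equation}
Up to constant factors, the $a_\alpha$ with $|\alpha|=l$ are the components of a symmetric $l$-tensor field $a^l$. The inverse problem asks how much of $Q$ can be read from the Cauchy data
\[
C_{\Lc}=\{(\PD_\nu^l u|_{\PD\Omega})_{0\le l\le 2m-1}: u\in H^{2m}(\Omega),\ \Lc u=0\}.
\]

The second order problem goes back to Calder\'on \cite{Cal80}, who solved its linearization by testing against pairs of harmonic exponentials. For $m\ge2$ and $n\ge3$, first order perturbations were determined by Krupchyk, Lassas and Uhlmann \cite{KLU14}. Bhattacharyya, Krishnan and Sahoo \cite{BKS21} introduced momentum ray transforms into the subject in order to treat tensor perturbations. Later work covers nonsmooth coefficients \cite{BFG25}, the plane \cite{BKP23}, linearized partial data \cite{AJS23} and nonlinear perturbations \cite{BKSU23}.

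The closest earlier work is that of Sahoo and Salo \cite{SS23}, who consider the linearization at $Q=0$ for $n\ge3$ and $m\ge2$. Their first theorem gives uniqueness for perturbations of order $\le2m-2$. Their second theorem asserts uniqueness up to conjugation for order $2m-1$, under an isotropy assumption when $m\ge4$. Their arguments combine complex geometrical optics solutions, trace free and Helmholtz type decompositions, and repeated inversion of momentum ray transforms. We know of no other proof of the first theorem for general $m$.

Here we prove the first theorem in full without any of these tools. The second theorem is false as stated, and we give explicit counterexamples. We prove a corrected form of it, and we also determine the entire kernel of the linearized problem.

Our test functions are Calder\'on's exponentials multiplied by polynomials. Polyanalytic amplitudes of this kind already appear in \cite{BKS21,SS23}. The difference is that we take no high frequency limit. At a fixed frequency, the transforms of all the coefficients form a single polynomial. On each plane through that frequency, the data prescribe derivatives of this polynomial at two points, and an interpolation lemma finishes the argument.

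Section \ref{sec:results} states the linearized problem and the results. Section \ref{sec:first} contains the whole proof for order $\le2m-2$. Section \ref{sec:isotropic} treats an isotropic coefficient of order $2m-1$. Section \ref{sec:general} gives the counterexamples and the general case.

\section{Linearization and main results}\label{sec:results}

Formal differentiation of the Cauchy data at $Q=0$ leads to the identity
\begin{equation}\label{identity}
\int_\Omega (Qu)\,v\,dx=0\quad\text{for all } u,v\in H^{2m}(\Omega)\text{ with }\Delta^mu=\Delta^mv=0;
\end{equation}
see \cite[Section 2]{SS23}. We take it as our starting point, so the linearized problem is the following.

\begin{question}\label{question}
Which operators $Q$ of the form \eqref{operator} satisfy \eqref{identity}?
\end{question}

The first result is \cite[Theorem 2.1]{SS23}, now including $n=2$.

\begin{theorem}\label{thm:1}
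If $Q$ has order $\le2m-2$ and satisfies \eqref{identity}, then $Q=0$.
\end{theorem}

At order $2m-1$ a gauge appears. Put
\[
\X=\{\phi\in C^\infty(\Ob):\PD_\nu^l\phi|_{\PD\Omega}=0\text{ for }0\le l\le2m-1\}=C^\infty(\Ob)\cap H^{2m}_0(\Omega).
\]
Conjugation by $e^\phi$ with $\phi\in\X$ preserves the Cauchy data. Its linearization is the commutator
\[
\PD_\epsilon|_{\epsilon=0}\,e^{-\epsilon\phi}(-\Delta)^me^{\epsilon\phi}=[(-\Delta)^m,\phi].
\]
We call $a^{2m-1}$ \emph{isotropic} if $\sum_{|\alpha|=2m-1}a_\alpha\zeta^\alpha=(\zeta\cdot\zeta)^{m-1}\,Y\cdot\zeta$ for a vector field $Y$. This is the condition $a^{2m-1}=i_\delta^{m-1}A^1$ of \cite{SS23}. Throughout, the dot product on $\C^n$ is bilinear.

\begin{theorem}\label{thm:2}
Let $a^{2m-1}$ be isotropic. Then \eqref{identity} holds if and only if
\[
Q=[(-\Delta)^m,\phi]\quad\text{for some }\phi\in\X.
\]
In that case $Y=(-1)^m2m\nabla\phi$.
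\end{theorem}

This is the corrected form of \cite[Theorem 2.3]{SS23}, and it does not need the boundary assumption on $a^{2m-1}$ made there. That theorem concludes $\Lc=e^{-\phi}(-\Delta)^me^{\phi}$, and it does not assume isotropy when $m=2,3$. Section \ref{sec:counter} shows that the conjugation must be linearized, and that isotropy cannot be dropped for any $m\ge2$.

To describe the remaining gauges, we associate with a polynomial $F(p,q)=\sum F_{kl}\,p^kq^l$ and a function $\phi$ the differential operator
\[
F[\phi]u=\sum F_{kl}\,\Delta^l(\phi\,\Delta^ku).
\]
For $0\le j\le m-1$ define the polynomials
\[
R_j(p,q)=\int_p^q\tau^{m-1-j}(\tau-p)^j(q-\tau)^j\,d\tau,\qquad
S_j(p,q)=\int_0^1\theta^{m-1-j}(\theta q-p)^j(1-\theta)^j\,d\theta.
\]
Splitting the first integral at $\tau=0$, or substituting $\tau=p+\theta(q-p)$ in it, gives
\begin{align}
R_j(p,q)&=q^mS_j(p,q)-p^mS_j(q,p),\label{R1}\\
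R_j(p,q)&=(q-p)^{2j+1}\int_0^1\big(p+\theta(q-p)\big)^{m-1-j}\theta^j(1-\theta)^j\,d\theta.\label{R2}
\end{align}
These are the classical Hermite type remainder formulas for the Pad\'e approximants of $x^m$ at $x=1$. Multiplying $F$ by $q-p$ amounts to taking the commutator with $\Delta$, which raises the order by at most one. Hence $R_j[\phi]$ has order $\le2m-1$ by \eqref{R2}. The two extreme cases are
\[
R_0[\phi]=\tfrac1m[\Delta^m,\phi],\qquad R_{m-1}[\phi]=\mathrm{const}\cdot\underbrace{[\Delta,[\Delta,\dots,[\Delta}_{2m-1},\phi]\dots]].
\]
The last result answers Question \ref{question} completely.

\begin{theorem}\label{thm:3}
The identity \eqref{identity} holds if and only if there are $\phi_0,\dots,\phi_{m-1}\in C^\infty(\Ob)$ such that
\[
Q=\sum_{j=0}^{m-1}R_j[\phi_j]\quad\text{in }\Omega
\]
and all coefficients of the operator $\sum_{j}S_j[\phi_j]$ belong to $\X$. These functions are uniquely determined by $Q$.
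\end{theorem}

The requirement on $\sum_jS_j[\phi_j]$ is only a boundary condition. In particular the $\phi_j$ may be arbitrary functions in $C_c^\infty(\Omega)$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:first}

Let $P=\sum b_\alpha\PD^\alpha$ be a differential operator whose coefficients are compactly supported distributions on $\R^n$. For $\xi\in\R^n\setminus\{0\}$ and $\zeta\in\C^n$ set
\begin{equation}\label{symbol}
\sigma_P(\xi,\zeta)=\big\langle Pe^{x\cdot\zeta},e^{x\cdot(\xi-\zeta)}\big\rangle=\sum_\alpha\widehat b_\alpha(\xi)\,\zeta^\alpha,\qquad \widehat b(\xi)=\langle b,e^{x\cdot\xi}\rangle.
\end{equation}
The function $\widehat b$ extends to an entire function, whose restriction to $\I\R^n$ is the Fourier transform of $b$. Therefore $\sigma_P$ determines $P$. We apply this to $Q$, with its coefficients extended by zero.

Let $V_m$ be the space of complex polynomials $f(s,t)$ of total degree $\le2m-1$ such that
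\[
\PD_s^j\PD_t^kf(1,0)=\PD_s^j\PD_t^kf(0,1)=0\qquad\text{for }0\le j,k\le m-1.
\]

\begin{lemma}\label{lem:poly}
Every nonzero element of $V_m$ has degree exactly $2m-1$, and $\dim V_m\le m$.
\end{lemma}

\begin{proof}
The operator $\PD_s\PD_t$ maps $V_m$ into $V_{m-1}$, where $V_0=\{0\}$. An element of its kernel has the form $f=g(s)+h(t)$. The polynomials $g'$ and $h'$ have degree $\le2m-2$ and vanish to order $m-1$ at both $0$ and $1$. Hence
\[
f=\lambda W(s)+\mu W(t)+c,\qquad W(s)=\int_0^s\tau^{m-1}(1-\tau)^{m-1}\,d\tau,
\]
with constants $\lambda,\mu,c$. Since $f(1,0)=f(0,1)=0$ and $W(1)>0$, it follows that $f$ is a multiple of $W(s)+W(t)-W(1)$, which has degree $2m-1$.

Both claims now follow by induction on $m$. The kernel has dimension at most one, so $\dim V_m\le\dim V_{m-1}+1$. If $f\in V_m$ has degree $\le2m-2$, then $\PD_s\PD_tf\in V_{m-1}$ has degree $\le2m-4$ and so vanishes. Then $f$ lies in the kernel, and its degree forces $f=0$.
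\end{proof}

\begin{lemma}\label{lem:plane}
Assume \eqref{identity}. Let $\xi,\eta\in\R^n\setminus\{0\}$ be orthogonal and of equal length, and put $\omega=(\xi+\I\eta)/2$. Then $f(s,t)=\sigma_Q(\xi,s\omega+t\bar\omega)$ belongs to $V_m$.
\end{lemma}

\begin{proof}
The degree of $f$ is at most the order of $Q$. Put $z=x\cdot\omega$. Since $x\cdot\xi=z+\bar z$,
\[
f(s,t)=\int_\Omega Q\big(e^{sz+t\bar z}\big)\,e^{(1-s)z+(1-t)\bar z}\,dx.
\]
On functions of $z$ and $\bar z$ one has $\Delta=|\xi|^2\PD_z\PD_{\bar z}$. So $\Delta^m$ annihilates all the functions
\begin{equation}\label{tests}
z^j\bar z^ke^{z},\qquad z^j\bar z^ke^{\bar z},\qquad 0\le j,k\le m-1.
\end{equation}
Let $j,k\le m-1$. By the Leibniz rule, the value of $\PD_s^j\PD_t^kf$ at $(1,0)$ or at $(0,1)$ is a linear combination of integrals $\int_\Omega(Qu)v\,dx$ with $u$ and $v$ from the list \eqref{tests}. These integrals vanish by \eqref{identity}.
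\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The polynomial $f$ of Lemma \ref{lem:plane} has degree $\le2m-2$, so it is zero by Lemma \ref{lem:poly}. Thus $\sigma_Q(\xi,\cdot)$ vanishes on $\C\xi+\C\eta$. As $\eta$ varies, these planes cover $\R^n$. Hence $\sigma_Q=0$ and $Q=0$.
\end{proof}

\begin{remark}
Only the entire functions \eqref{tests} were used. The proof therefore applies unchanged to any bounded open set and $L^1$ coefficients, or to compactly supported distributions as coefficients.
\end{remark}

\section{Recovery of an isotropic coefficient of order \texorpdfstring{$2m-1$}{2m-1}}\label{sec:isotropic}

From now on, when $p$ and $q$ occur in a symbol they stand for
\[
p=\zeta\cdot\zeta,\qquad q=(\xi-\zeta)\cdot(\xi-\zeta).
\]
By \eqref{symbol} we have $\sigma_{P\Delta}=p\,\sigma_P$ and $\sigma_{\Delta P}=q\,\sigma_P$. For a compactly supported distribution $\phi$ this gives
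\begin{equation}\label{calculus}
\sigma_{F[\phi]}(\xi,\zeta)=\widehat\phi(\xi)\,F(p,q).
\end{equation}

\begin{proposition}\label{prop:span}
Assume \eqref{identity}. For every $\xi\in\R^n\setminus\{0\}$ there are numbers $c_j(\xi)$ such that
\begin{equation}\label{span}
\sigma_Q(\xi,\zeta)=\sum_{j=0}^{m-1}c_j(\xi)R_j(p,q)\qquad\text{for all }\zeta\in\C^n.
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta=s\omega+t\bar\omega$ as in Lemma \ref{lem:plane},
\[
p=|\xi|^2st,\qquad q=|\xi|^2(1-s)(1-t),\qquad q-p=|\xi|^2(1-s-t).
\]
So $r_j(s,t)=R_j(p,q)$ does not depend on $\eta$, and it has degree $\le2m-1$ by \eqref{R2}. By \eqref{R1} it lies in the ideal generated by $(1-s)^m$ and $t^m$, and also in the ideal generated by $s^m$ and $(1-t)^m$. Hence $r_j\in V_m$.

By \eqref{R2}, $r_j(s,s)$ vanishes at $s=1/2$ to order exactly $2j+1$. The $m$ polynomials $r_j$ are thus linearly independent, even on the diagonal $s=t$. By Lemma \ref{lem:poly} they form a basis of $V_m$, so Lemma \ref{lem:plane} gives $f=\sum c_jr_j$. The $c_j$ are determined by $f(s,s)=\sigma_Q(\xi,s\xi)$ and so do not depend on $\eta$. This proves \eqref{span} for real $\zeta$, and hence for all $\zeta$.
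\end{proof}

Besides interior elliptic regularity, we use one standard fact about the Dirichlet problem \cite[Chapter 2]{GGS10}:
\begin{equation}\label{dirichlet}
\Delta^m:H^{2m+k}(\Omega)\cap H^m_0(\Omega)\to H^k(\Omega)\quad\text{is an isomorphism for every integer }k\ge0.
\end{equation}
Elements of $\X$ are extended by zero to $\R^n$. The next lemma is a familiar potential theoretic argument, and it supplies all the boundary conditions.

\begin{lemma}\label{lem:solve}
Assume \eqref{identity}, and let $u$ be a polynomial of degree $\le2m-1$. Then there is $w\in\X$ with $\Delta^mw=Qu$ in $\R^n$.
\end{lemma}

\begin{proof}
Let $E$ be a fundamental solution of $\Delta^m$ and set $w=E*(Qu)$. Since $Qu\in L^2(\R^n)$, we have $w\in H^{2m}_{\mathrm{loc}}(\R^n)$. For $y\notin\Ob$, the identity \eqref{identity} applies to $u$ and $v=E(y-\cdot)$, and it gives $w(y)=0$. Hence $w\in H_0^{2m}(\Omega)$, and $w\in C^\infty(\Ob)$ by \eqref{dirichlet}.
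\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Q=[(-\Delta)^m,\phi]$ with $\phi\in\X$, and let $u,v$ be as in \eqref{identity}. Then $Qu=(-\Delta)^m(\phi u)$ with $\phi u\in H^{2m}_0(\Omega)$, so \eqref{identity} follows by integration by parts. The formula for $Y$ is read off from the principal symbol. We prove the converse in two steps.

\smallskip
\textbf{Step 1.} We show that $c_j(\xi)=0$ for $j\ge1$ in \eqref{span}.

Since $q-p=|\xi|^2-2\xi\cdot\zeta$, formula \eqref{R2} shows that the terms of degree $2m-1$ in $\zeta$ in \eqref{span} are
\[
p^{m-1}\,\widehat Y(\xi)\cdot\zeta=\sum_{j=0}^{m-1}c_j(\xi)\,\kappa_j\,(-2\xi\cdot\zeta)^{2j+1}p^{m-1-j},\qquad\kappa_j=\int_0^1\theta^j(1-\theta)^j\,d\theta>0.
\]
Suppose that $J\ge1$ is the largest index with $c_J(\xi)\ne0$. Divide this polynomial identity by $p^{m-1-J}$ and put $\zeta=\omega$. There $p=0$ and $2\xi\cdot\zeta=|\xi|^2$, so $c_J(\xi)=0$, a contradiction.

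\smallskip
\textbf{Step 2.} We find $\phi$.

By Step 1, $\sigma_Q=c(\xi)(q^m-p^m)$ with $c=c_0/m$. Lemma \ref{lem:solve} with $u=1$ gives $w\in\X$ with $\Delta^mw=Q1$. Hence
\[
|\xi|^{2m}\widehat w(\xi)=\sigma_Q(\xi,0)=|\xi|^{2m}c(\xi).
\]
So $c=\widehat w$, and \eqref{calculus} gives $Q=[\Delta^m,w]$. Take $\phi=(-1)^mw$.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:general}

\subsection{Gauge transformations and two counterexamples}\label{sec:counter}

Let $m\ge2$ and fix a real nonzero $\psi\in C_c^\infty(\Omega)$. Both examples below have compactly supported coefficients, so they meet the boundary assumption of \cite[Theorem 2.3]{SS23}.

\smallskip
\emph{Conjugation is not the only gauge.} Consider the $(2m-1)$-fold commutator
\[
Qu=[\Delta,[\Delta,\dots,[\Delta,\psi]\dots]]u=\sum_{k=0}^{2m-1}(-1)^k\binom{2m-1}{k}\Delta^{2m-1-k}(\psi\,\Delta^ku).
\]
Every term has at least $m$ Laplacians on one side of $\psi$, so \eqref{identity} holds. The operator has order $2m-1$, with principal symbol $(2\zeta\cdot\nabla)^{2m-1}\psi$. If $a^{2m-1}$ were isotropic, the choice $\zeta=e_1+\I e_2$ would give $(\PD_1+\I\PD_2)^{2m-1}\psi=0$. Taking the Fourier transform shows that this is impossible.

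For $m=2,3$ this contradicts the conclusion $a^{2m-1}=i_\delta^{m-1}\nabla\phi$ in part 1 of \cite[Theorem 2.3]{SS23}. The discrepancy appears to arise in \cite[Section 5.3]{SS23}, where the contribution of the subleading amplitudes $a_1,b_1$ is left out of the coefficient of $h^{-2}$.

\smallskip
\emph{The conjugation has to be linearized.} Write $L=(-\Delta)^m$ and take $Q=[L,\psi]$. This operator satisfies \eqref{identity}, and its top coefficient is isotropic. Suppose that $L+Q=e^{-\phi}Le^\phi$ with $\phi|_{\PD\Omega}=0$. The terms of order $2m-1$ force $\phi=\psi$. But
\[
e^{-\psi}Le^\psi-L-[L,\psi]=\tfrac12[[L,\psi],\psi]+\text{terms of order}\le2m-3.
\]
The principal symbol of $[[L,\psi],\psi]$ is $(-1)^m\PD_t^2|_{t=0}|\zeta+t\nabla\psi|^{2m}$ for real $\zeta$. It is nonzero at $\zeta=\nabla\psi\ne0$, a contradiction.

\subsection{Proof of the theorem}

We shall use that $S_j$ is homogeneous of degree $j$, with
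\begin{equation}\label{S11}
S_j(1,1)=(-1)^j\int_0^1\theta^{m-1-j}(1-\theta)^{2j}\,d\theta\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
\textbf{Step 1.} Sufficiency and uniqueness.

Suppose that $Q=\sum R_j[\phi_j]$ and that $A=\sum S_j[\phi_j]$ has coefficients in $\X$. If $u\in C^\infty(\Ob)$ and $\Delta^mu=0$, then \eqref{R1} gives
\begin{equation}\label{Au}
Qu=\Delta^m(Au),\qquad Au\in\X.
\end{equation}
Integration by parts proves \eqref{identity} for such $u$. For a general $u$ in \eqref{identity}, choose $u_k\in C^\infty(\Ob)$ converging to $u$ in $H^{2m}(\Omega)$. Let $w_k\in H^m_0(\Omega)$ solve $\Delta^mw_k=\Delta^mu_k$. By \eqref{dirichlet}, the functions $u_k-w_k$ are solutions in $C^\infty(\Ob)$ that converge to $u$ in $H^{2m}(\Omega)$. Thus \eqref{identity} holds.

If moreover $Q=0$, then \eqref{Au} and \eqref{dirichlet} show that $A$ annihilates all polynomials of degree $\le2m-1$. Its order is $\le2m-2$, so $A=0$. If $j$ were the largest index with $\phi_j\not\equiv0$, then $A$ would have the nonzero principal part $S_j(1,1)\phi_j\Delta^j$. So all $\phi_j$ vanish, which proves uniqueness.

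\smallskip
\textbf{Step 2.} Assuming \eqref{identity}, we construct $A$.

For $|\beta|\le2m-1$, let $w_\beta\in\X$ be given by Lemma \ref{lem:solve} with $u=x^\beta$. Define $b_\beta\in\X$ recursively by
\[
\beta!\,b_\beta=w_\beta-\sum_{|\gamma|<|\beta|}b_\gamma\,\PD^\gamma x^\beta.
\]
Then $A=\sum_{|\beta|\le2m-1}b_\beta\PD^\beta$ satisfies $Ax^\beta=w_\beta$. So the operator $\Delta^mA-Q$ on $\R^n$ annihilates all polynomials of degree $\le2m-1$. It therefore has no terms of order $\le2m-1$. For fixed $\xi\neq0$ this means that $q^m\sigma_A-\sigma_Q=O(|\zeta|^{2m})$ as $\zeta\to0$. Inserting \eqref{span} and \eqref{R1}, we obtain
\[
q^m\Big(\sigma_A-\sum_jc_j(\xi)S_j(p,q)\Big)=O(|\zeta|^{2m}).
\]
The bracket is a polynomial in $\zeta$ of degree $\le2m-1$, and $q=|\xi|^2\ne0$ at $\zeta=0$. Hence
\begin{equation}\label{sigmaA}
\sigma_A(\xi,\zeta)=\sum_{j=0}^{m-1}c_j(\xi)S_j(p,q).
\end{equation}

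\smallskip
\textbf{Step 3.} We construct the functions $\phi_j$.

The expression $S_j(p,q)$ is a polynomial in $(\xi,\zeta)$. Its degree in $\zeta$ is $2j$, and its leading part is $S_j(1,1)(\zeta\cdot\zeta)^j$. Comparing the coefficients of $\zeta_1^{2k}$ in \eqref{sigmaA} gives
\[
\widehat b_{2ke_1}(\xi)=S_k(1,1)\,c_k(\xi)+\sum_{j>k}\pi_{jk}(\xi)\,c_j(\xi),\qquad 0\le k\le m-1,
\]
where the $\pi_{jk}$ are polynomials. By \eqref{S11} this triangular system can be solved from $k=m-1$ downwards. Since $\xi_l\,\widehat b=-\widehat{\PD_lb}$, we find $c_k=\widehat\phi_k$, where $\phi_k$ is a finite linear combination of distributional derivatives of the $b_\beta$. In particular, $\phi_k$ is supported in $\Ob$ and agrees in $\Omega$ with a function in $C^\infty(\Ob)$.

Now \eqref{calculus}, \eqref{span} and \eqref{sigmaA} show that $Q=\sum R_j[\phi_j]$ and $A=\sum S_j[\phi_j]$ on $\R^n$. Restricting to $\Omega$ proves the theorem, because the coefficients of $A$ lie in $\X$.
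\end{proof}

\begin{remark}
For $m=2$, after rescaling $\phi_0$ and $\phi_1$, Theorem \ref{thm:3} says that the solutions of \eqref{identity} are exactly the operators
\[
Q=[\Delta^2,\phi_0]+[\Delta,[\Delta,[\Delta,\phi_1]]],
\]
where $\phi_1$, the components of $\nabla\phi_1$, and $\phi_0+\Delta\phi_1$ all lie in $\X$. We make no claim about whether the additional gauges come from invariances of the nonlinear problem.
\end{remark}

\end{document}
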